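\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\title{Mean-Field Limits and Correlation Functions\\ through a Comparison of Rare Events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the estimates of Khoury and Jabin for Newtonian particles in the mean-field regime: the rates $N^{-1/2}$ and $N^{-1}$ for the marginals in total variation, and the bound $N^{-k/2}$ for the direct cumulant of order $k$. The proof uses no hierarchy of equations and no induction on $k$. One scalar differential inequality shows that an event which is rare under a suitable product measure is also rare for the particles. The cumulant bounds then reduce to moment bounds for independent variables, and the rate $N^{-1}$ follows by removing one particle. The argument also gives more. A bounded force suffices for the cumulants of all orders, and for bounded forces the restriction to short times disappears.
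\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega$ be $\R^d$ or $\mathbb T^d$, and write $z=(x,v)$ for a point of $\D=\Omega\times\R^d$. We study $N$ exchangeable particles $Z_i=(X_i,V_i)\in\D$ obeying Newton's equations
\begin{equation}\label{newton}
\dot X_i=V_i,\qquad \dot V_i=\frac1{N-1}\sum_{j\ne i}K(X_i-X_j),
\end{equation}
with a force $K:\Omega\to\R^d$. Their joint law $F_N$ is a symmetric probability density on $\D^N$ and solves the Liouville equation
\begin{equation}\label{liouville}
\partial_tF_N+L_NF_N=0,\qquad
L_N=\sum_{i}v_i\cdot\nabla_{x_i}+\frac1{N-1}\sum_{i\ne j}K(x_i-x_j)\cdot\nabla_{v_i}.
\end{equation}
Throughout, $F_N$ is a weak duality solution with initial value $F_N^0$; see Appendix~\ref{app}. Its $m$-particle marginal $F_{N,m}$ is to be compared with $f^{\otimes m}$, where $f$ solves the Vlasov equation
\begin{equation}\label{vlasov}
\partial_tf+v\cdot\nabla_xf+(K*f)\cdot\nabla_vf=0,\qquad f|_{t=0}=f^0,
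\end{equation}
and $K*f(x)=\int_\D K(x-x')f(z')\,dz'$.

We fix a weak solution $f\in L^\infty(0,T;\mathcal P(\D)\cap L^\infty(\D))$ of \eqref{vlasov}, positive almost everywhere, and we always assume
\begin{equation}\label{H1}
K*f\in L^\infty(0,T;W^{2,\infty}(\Omega)),\qquad
\int_0^T\Big(\int_\D\frac{|\nabla_vf|^2+|\nabla^2_{zv}f|^2}{f}\Big)^{1/2}dt<\infty.
\end{equation}
For unbounded forces we also use
\begin{equation}\label{H2}
\operatorname*{ess\,sup}_{t\in[0,T],\,x\in\Omega}\ \int_{\R^d}|\nabla_v\log f|^2f\,dv<\infty.
\end{equation}
The first result concerns the marginals.

\begin{theorem}\label{thm1}
Assume \eqref{H1} and $F_N^0=(f^0)^{\otimes N}$.
\begin{enumerate}
\item If $K\in L^4(\Omega)+L^\infty(\Omega)$ and \eqref{H2} holds, there is $\Delta t>0$ such that
\[
\|F_{N,m}(t)-f(t)^{\otimes m}\|_{L^1(\D^m)}\le C_mN^{-1/2}
\qquad\text{for }0\le t\le\Delta t,\ 1\le m\le N.
\]
\item If $K\in W^{1,\infty}(\Omega)$, then
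\[
\|F_{N,m}(t)-f(t)^{\otimes m}\|_{L^1(\D^m)}\le C_mN^{-1}
\qquad\text{for }0\le t\le T,\ 1\le m\le N.
\]
\end{enumerate}
The constants $C_m$ and $\Delta t$ do not depend on $N$ or $t$.
\end{theorem}

\begin{remark}
On integrable functions the $L^1$ norm is the norm of $C_c(\D^m)^\star$, so this contains Theorem~1 of Khoury and Jabin \cite{KJ}. That theorem also asks for $K\in H^1$ in the first part. In the second part it asks for $K\in H^2$, for \eqref{H2}, and for one more derivative of both $f$ and $K*f$, and it holds for short times.
\end{remark}

The mean-field limit for Lipschitz forces goes back to \cite{BH,Dob}. Jabin and Wang \cite{JW} reached the rate $N^{-1/2}$ for bounded forces by relative entropy, assuming exponential integrability of $\nabla_v\log f$. The rate $N^{-1}$ was obtained in weak norms for smooth forces in \cite{Due}, and in the presence of diffusion in \cite{Lac}. Singular forces are treated in \cite{HJ} and, by duality, in \cite{BDJ,DJ2} and in \cite{NN}, the last with a vanishing noise. These works allow stronger singularities than we do, but do not give the rates above.

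Finer deviations from $f^{\otimes N}$ are measured by the direct cumulants $\kappa_{N,n}$, defined by
\begin{equation}\label{cumulants}
F_N=f^{\otimes N}\sum_{\sigma\subset\{1,\dots,N\}}\kappa_{N,|\sigma|}(z_\sigma),\qquad
\int_\D\kappa_{N,n}\,f(z_i)\,dz_i=0\quad(1\le i\le n),
\end{equation}
where $z_\sigma=(z_i)_{i\in\sigma}$ and $\kappa_{N,0}=1$. We write $L^p_f=L^p(\D^n,f^{\otimes n})$. The initial correlations are measured by $\bar\kappa^0_{N,n}=\binom Nn^{1/2}\kappa_{N,n}|_{t=0}$ and
\[
\Lambda_{N,n}=\|\bar\kappa^0_{N,n}\|_{L^2_{f^0}}
+\Big\|\frac{\nabla\big((f^0)^{\otimes n}\bar\kappa^0_{N,n}\big)}{(f^0)^{\otimes n}}\Big\|_{L^2_{f^0}}.
\]

\begin{theorem}\label{thm2}
Assume \eqref{H1}.
\begin{enumerate}
\item Let $K\in L^4(\Omega)+L^\infty(\Omega)$, and assume \eqref{H2} and
\begin{equation}\label{I1}
\sup_N\sum_{n=0}^N\sqrt{n+1}\,\Lambda_{N,n}<\infty.
\end{equation}
There is $\Delta t>0$ such that $\|\kappa_{N,k}(t)\|_{L^1_f}\le C_kN^{-1/2}$ for $0\le t\le\Delta t$ and $1\le k\le N$.
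\item Let $K\in L^\infty(\Omega)$, and assume
\begin{equation}\label{I2}
\sup_N\sum_{n=0}^N\|\bar\kappa^0_{N,n}\|^2_{L^2_{f^0}}
=\sup_N\int_{\D^N}\frac{|F_N^0|^2}{(f^0)^{\otimes N}}<\infty.
\end{equation}
Then $\|\kappa_{N,k}(t)\|_{L^1_f}\le C_kN^{-k/2}$ for $0\le t\le T$ and $1\le k\le N$.
\end{enumerate}
\end{theorem}

\begin{remark}
The first part contains the case $k=1$ of \cite[Theorem~2]{KJ}, and the second contains all the cases $k\ge2$. Indeed, the initial condition there has a geometrically growing weight and involves $k$ derivatives, so it implies \eqref{I1}, which implies \eqref{I2}. For $k\ge2$, that theorem assumes $K\in W^{k-1,\infty}\cap H^k$ and $k+1$ derivatives of $f$ and $K*f$. The extension to arbitrary times is raised as a question in \cite{KJ}; our two theorems answer it for bounded forces.
\end{remark}

Bounds of order $N^{-k/2}$ on such linear correlations were proved in \cite{PPS} for models with bounded interaction operators, and in \cite{DJ1} for Brownian particles. For the classical nonlinear cumulants we refer to \cite{Due,HR}.

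The closest works are \cite{BDJ} and \cite{KJ}. Both expand a solution $h$ of the backward Liouville equation into dual cumulants and study the hierarchy they satisfy. In \cite{KJ} each dual cumulant is split into iterated divergences, and each step of an induction gains a factor $N^{-1/2}$ at the price of one derivative. We keep the backward equation but do not expand $h$, so we neither use nor reprove those intermediate estimates.

The idea is clearest when $K$ and $\nabla_v\log f$ are bounded. Take an indicator function as final value, so that $0\le h\le1$, and set $\alpha=\int hf^{\otimes N}$. Then $\alpha'=\int hUf^{\otimes N}$, where $U$ is a degenerate $U$-statistic with $\|U\|_{L^q_f}\le Cq$. H\"older's inequality with $q\approx\log(1/\alpha)$ gives
\[
|\alpha'|\le C\alpha\log(e/\alpha).
\]
Hence $\int_AF_N\le C(\int_Af^{\otimes N})^\gamma$ for every set $A$, with $\gamma>0$ independent of $N$. This transfers tail bounds from independent variables to the particles, and controls all cumulants at once. Under the weaker assumptions above we run the same argument, after mollifying $f$ and truncating $K$.

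The tools have known origins. The formula for $\alpha'$ is that of \cite{BDJ}. The two cancellations in $U$, and the concentration they produce, are the basis of \cite{JW}. The differential inequality is Yudovich's argument \cite{Yud}, in the form used by Tzvetkov \cite{Tzv} for the transport of Gaussian measures by Hamiltonian flows. The mollification involves a commutator of DiPerna--Lions type \cite{DL}. Removing one particle is the cavity argument of statistical mechanics, and the $O(1/N)$ sensitivity of trajectories on which it rests is also used in \cite{BH,Due}. Apart from textbook facts, we quote only one result, a standard moment inequality for independent variables, stated in \eqref{GLZ}.

Below, $C$ may depend on $d$, $T$, $K$, $f$, on the bounds \eqref{I1}--\eqref{I2} and on fixed indices, but never on $N$ or $t$. All three theorems of the paper are trivial for bounded $N$, so we take $N$ large.

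\section{Reference Measure and Dual Reformulation}

We construct a density $g$, close to $f$, whose logarithmic gradient is bounded by a small power of $N$. We then test the backward Liouville equation against $g^{\otimes N}$.

\subsection{Regularity along the Mean-Field Flow}

Write $E=K*f$ and $b=(v,E)$. Let $\Phi_{\tau,t}=(X_{\tau,t},V_{\tau,t})$ be the flow of $b$ from time $\tau$ to time $t$. It preserves Lebesgue measure, its first and second derivatives are bounded, and $f(t)\circ\Phi_{\tau,t}=f(\tau)$. The flow turns velocity derivatives into space derivatives, which gives the following lemma. Its second part is needed only for unbounded $K$.

\begin{lemma}\label{lem:reg}
\textup{(i)} We have $\displaystyle\sup_{t\le T}\int_\D\frac{|\nabla f|^2+|\nabla^2f|^2}{f}<\infty$, where $\nabla=\nabla_z$. In particular, $f(t)$ is bounded in $W^{2,1}(\D)$.

\textup{(ii)} Under \eqref{H2}, the density $\rho=\int f\,dv$ lies in $L^p((0,T)\times\Omega)$ for $1<p<3/2$.
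\end{lemma}

\begin{proof}
(i) By the chain rule it suffices to prove the bound at one time. Choose $\tau\ne t$ at which the integrand in \eqref{H1} is finite, so close that $\nabla_vX_{t,\tau}=(\tau-t)\Id+O(|\tau-t|^3)$ has a bounded inverse. Differentiate $f(t)=f(\tau)\circ\Phi_{t,\tau}$ in $v$ and solve for $\nabla_xf(\tau)$:
\[
\nabla_xf(\tau)=B_1\nabla_vf(\tau)+B_2\,(\nabla_vf(t))\circ\Phi_{\tau,t},
\]
where $B_1,B_2$ are bounded Lipschitz matrices. This identity is justified in $H^{-1}$ by approximating $f(\tau)$ in $L^2$ with smooth functions. Differentiating it once more, we get
\[
|\nabla f(\tau)|+|\nabla^2f(\tau)|\le C\big(G(\tau)+G(t)\circ\Phi_{\tau,t}\big),\qquad G=|\nabla_vf|+|\nabla^2_{zv}f|.
\]
Now square, divide by $f(\tau)=f(t)\circ\Phi_{\tau,t}$, and integrate.

(ii) Let $\xi(t)$ and $y(t)$ be the values of $\nabla_x\log f$ and $\nabla_v\log f$ along the characteristic issued from $z$. They solve $\xi'=-(DE)^{\mathsf T}y$ and $y'=-\xi$, so $|\xi|+|y|$ stays comparable to $\lambda=|\nabla\log f^0(z)|$. If $t_0$ minimizes $|y|$ on an interval of length at most $1$, Taylor's formula gives on that interval
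\[
|t-t_0|\big(|\xi(t_0)|+|y(t_0)|\big)\le3|y(t)|+C\lambda|t-t_0|^2.
\]
On intervals of a small fixed length we thus have $|y(t)|\ge\lambda|t-t_0|/C$. Since $2p-2<1$,
\[
\int_0^T|\xi|^p|y|^{2-2p}\,dt\le C\lambda^{2-p},
\]
the integrand being read as $0$ when $\lambda=0$. By H\"older's inequality and \eqref{H2},
\[
|\nabla\rho|^p\le\Big(\int|\nabla_x\log f|\,f\,dv\Big)^p\le C\int|\nabla_x\log f|^p\,|\nabla_v\log f|^{2-2p}f\,dv.
\]
Hence $\int_0^T\|\nabla\rho\|_{L^p}^p\,dt\le C\int|\nabla\log f^0|^{2-p}f^0<\infty$. We conclude with the inequality $\|\rho\|_{L^p}\le C(\|\nabla\rho\|_{L^p}+\|\rho\|_{L^1})$.
\end{proof}

\subsection{Mollifying the Mean-Field Density}

Let $\eta(w)=c\langle w\rangle^{-2d-6}$ be a probability density on $\R^{2d}$, where $\langle w\rangle=(1+|w|^2)^{1/2}$. For a function $u$ on $\D^n$, extended periodically if $\Omega=\mathbb T^d$, set
\[
u_s(z)=\int u(z-sw)\,\eta^{\otimes n}(w)\,dw,\qquad s\ge0.
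\]
For any weight $\omega\ge0$, the Cauchy--Schwarz inequality in $w$ gives
\begin{equation}\label{CS}
\int_{\D^n}\Big(\int|u(z-sw)|\,\omega(w)\,\eta^{\otimes n}(w)\,dw\Big)^2\frac{dz}{f_s^{\otimes n}(z)}
\le\int\omega^2\eta^{\otimes n}\ \int_{\D^n}\frac{|u|^2}{f^{\otimes n}}.
\end{equation}
Note that $\langle w\rangle|\nabla\eta|\le C\eta$ and $\int\langle w\rangle^4\eta<\infty$. Moreover $w\eta=-\nabla\zeta$ with $\zeta=\langle w\rangle^2\eta/(2d+4)$, so that
\begin{equation}\label{IBP}
\int w\,u(z-sw)\,\eta(w)\,dw=-s\int\nabla u(z-sw)\,\zeta(w)\,dw.
\end{equation}
From now on we fix
\[
\eps=N^{-3/8},\qquad g=f_\eps,\qquad a=\nabla_v\log g,\qquad I(x)=\int|a|^2g\,dv.
\]

\begin{lemma}\label{lem:g}
The following bounds hold uniformly in time.
\begin{enumerate}
\item[\textup{(i)}] $\int|\partial_sf_s|^2/f_s\le Cs^2$, and $\|\sqrt{f_s}-\sqrt g\|_{L^2}+\|f_s-g\|_{L^1}\le C\eps^2$ for $0\le s\le\eps$.
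\item[\textup{(ii)}] $|a|\le C/\eps$ and $\|I\|_{L^1}\le C$. Under \eqref{H2}, also $\|I\|_{L^\infty}\le C$.
\item[\textup{(iii)}] $\partial_tg+v\cdot\nabla_xg+(K*g)\cdot\nabla_vg=rg$, with $\int rg=0$, $|r|\le C$ and $\|r\|_{L^2_g}\le C\eps^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{IBP}, $\partial_sf_s=s\int\Delta f(z-sw)\zeta(w)\,dw$. The first bound follows from \eqref{CS} and Lemma~\ref{lem:reg}(i), and the others by integration in $s$.

(ii) The first bound follows from $|\nabla\eta|\le C\eta$. For the others, integrate the Cauchy--Schwarz inequality $|\nabla_vg|^2/g\le(|\nabla_vf|^2/f)_\eps$.

(iii) Mollifying \eqref{vlasov}, we find $rg=R+(K*g-E)\cdot\nabla_vg$, where
\[
R(z)=\int\big(b(z)-b(z-\eps w)\big)\cdot\nabla f(z-\eps w)\,\eta(w)\,dw.
\]
Since $\eta$ is even and $E\in W^{2,\infty}$, we have $|K*g-E|=|E_\eps-E|\le C\eps^2$. By (ii), the term $(K*g-E)\cdot a$ therefore has the three properties claimed for $r$. As $b$ is Lipschitz and divergence-free, we have $\int R=0$, and an integration by parts in $w$ gives
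\[
|R(z)|\le C\int f(z-\eps w)\,|w|\,|\nabla\eta(w)|\,dw\le Cg(z).
\]
Finally, insert $b(z)-b(z-\eps w)=\eps Db(z)w+O(\eps^2|w|^2)$ in the definition of $R$ and use \eqref{IBP}:
\[
|R(z)|\le C\eps^2\int\big(|\nabla f|+|\nabla^2f|\big)(z-\eps w)\,\langle w\rangle^2\eta(w)\,dw.
\]
By \eqref{CS}, this yields $\int R^2/g\le C\eps^4$.
\end{proof}

For a vector-valued kernel $J(x,x')$, define
\[
W[J](z,z')=\Big(J(x,x')-\int_\D J(x,x'')g(z'')\,dz''\Big)\cdot a(z).
\]
This function is \emph{centered}, by which we mean that its integral against $g$ in any one variable vanishes. For the variable $z$ this holds because $\int\nabla_vg\,dv=0$. Identifying $K$ with the kernel $K(x-x')$, we deduce from Lemma~\ref{lem:g}(iii) that
\begin{equation}\label{U}
(\partial_t+L_N)g^{\otimes N}=Ug^{\otimes N},\qquad
U=\sum_ir(z_i)+\frac1{N-1}\sum_{i\ne j}W[K](z_i,z_j).
\end{equation}

\begin{proposition}\label{prop:dual}
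Let $K\in L^4+L^\infty$, let $t\le T$, and let $A\subset\D^N$ be measurable. There is $h:[0,t]\times\D^N\to[0,1]$ with $h(t)=\mathbf 1_A$ and $\int_AF_N(t)=\int h(0)F_N^0$, such that $\alpha(\tau)=\int h(\tau)g(\tau)^{\otimes N}$ is absolutely continuous and
\begin{equation}\label{alpha}
\alpha'=\int_{\D^N}h\,U\,g^{\otimes N}.
\end{equation}
\end{proposition}

\begin{proof}
Take the weak solution of $(\partial_\tau+L_N)h=0$ given in Appendix~\ref{app}. Test this equation against the Lipschitz function $g^{\otimes N}\chi(z/M)$, where $\chi$ is a smooth cutoff in the noncompact variables. For fixed $N$ the spatial density of $g$ is bounded, so $K(x_i-x_j)$ and $U$ are bounded in $L^1_g$, uniformly in time. The terms containing $\nabla\chi$ therefore vanish as $M\to\infty$ by dominated convergence, and \eqref{U} gives \eqref{alpha}.
\end{proof}

\section{Quantitative Estimates for Rare Events}

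Both main theorems rest on the following comparison. We call the two sets of assumptions in Theorem~\ref{thm2} \emph{Case 1} and \emph{Case 2}.

\begin{theorem}\label{thm:comp}
Let $k=1$ in Case 1, and let $k\ge1$ be arbitrary in Case 2. There are $\gamma\in(0,1]$, $\Delta t>0$ and $C$, independent of $N$, such that for all measurable $A\subset\D^N$ and $0\le t\le\Delta t$,
\begin{equation}\label{comp}
\int_AF_N(t)\le C\Big(\int_Ag(t)^{\otimes N}\Big)^\gamma+CN^{-k/2}.
\end{equation}
In Case 2 one can take $\Delta t=T$.
\end{theorem}

\subsection{The Differential Inequality}

We use the moment inequality of Gin\'e, Lata{\l}a and Zinn \cite[Proposition~2.4]{GLZ}, which is an iteration of the Khinchin and Rosenthal inequalities. Combined with decoupling \cite[Theorem~3.1.1]{dlPG}, it reads as follows. If $g$ is any probability density, $\varphi$ is bounded and centered on $\D^n$, and $q>2$, then
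\begin{equation}\label{GLZ}
\Big\|\sum_{\substack{i_1,\dots,i_n\le N\\ \text{distinct}}}\varphi(z_{i_1},\dots,z_{i_n})\Big\|_{L^q_g}
\le C_n\sum_{S\subset\{1,\dots,n\}}q^{\frac{n+|S|}2}N^{\frac{n-|S|}2}\sup_{z_S}\|\varphi(z_S,\cdot)\|_{L^2_g}.
\end{equation}
The last norm is taken in the variables outside $S$, and $C_n$ depends only on $n$.

Set
\[
\begin{aligned}
\delta&=N^{-1.08},&\qquad\ell(t)&=\big(1+\|\rho(t)\|_{L^{22/15}}\big)^{1/2}&\qquad&\text{in Case 1},\\
\delta&=\exp(-N^{0.01}),&\ell(t)&=1&&\text{in Case 2}.
\end{aligned}
\]
Since $22/15<3/2$, Lemma~\ref{lem:reg}(ii) shows that $\ell\in L^1(0,T)$. What matters in Case 1 is that $\delta$ is smaller than $1/N$ by a power of $N$.

\begin{lemma}\label{lem:U}
For almost every time we can write $U=U^\flat+U^\sharp$, with
\[
\|U^\sharp\|_{L^2_g}\le C\ell\sqrt\delta,\qquad
\|U^\flat\|_{L^q_g}\le C\ell q\quad\text{for }2<q\le3+\log(1/\delta),
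\]
where $C$ does not depend on $q$.
\end{lemma}

\begin{proof}
We split $K=K^\flat+K^\sharp$ and let $U^\sharp=\frac1{N-1}\sum_{i\ne j}W[K^\sharp](z_i,z_j)$. In Case 2 we take $K^\sharp=0$. In Case 1, write $K=K_1+K_2$ with $K_1\in L^4$ and $K_2\in L^\infty$, and let $Q=(|K_1|^2*g)^{1/2}$. Young's inequality gives $\|Q\|_{L^{11}}^2\le\|K_1\|_{L^4}^2\|\rho\|_{L^{22/15}}\le C\ell^2$. Define
\[
K^\sharp(x,x')=K_1(x-x')\,\mathbf 1\big\{|K_1(x-x')|>N^{0.54}\ \text{ or }\ Q(x)>\ell N^{0.12}\big\}.
\]
Centered functions of different sets of variables are orthogonal, and $I$ is bounded. Therefore
\[
\|U^\sharp\|_{L^2_g}^2\le C\iint|K^\sharp(x,x')|^2g(z')\,dx\,dz'
\le CN^{-1.08}\|K_1\|_{L^4}^4+C(\ell N^{0.12})^{-9}\|Q\|_{L^{11}}^{11}\le C\ell^2\delta.
\]

In both cases, Lemma~\ref{lem:g}(ii) gives $|a|\le CN^{0.375}$ and $\sup_{x'}\int|K^\flat(x,x')|^2I(x)\,dx\le C$. Thus $W=W[K^\flat]$ satisfies
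\[
\sup_{z'}\|W(\cdot,z')\|_{L^2_g}\le C,\qquad
\sup_z\|W(z,\cdot)\|_{L^2_g}\le C\ell N^{0.495},\qquad
|W|\le CN^{0.915}.
\]
Applying \eqref{GLZ} to $r$ and to $W$, we obtain
\[
\|U^\flat\|_{L^q_g}\le C\big(\sqrt{qN}\,\eps^2+q\big)+C\big(q+\ell q^{3/2}N^{-0.005}+q^2N^{-0.085}\big).
\]
This is at most $C\ell q$, because $q\le CN^{0.01}$.
\end{proof}

\begin{lemma}\label{lem:ode}
The function $\alpha$ of Proposition~\ref{prop:dual} satisfies
\[
\alpha(0)\le e^3\big(\alpha(t)+\delta\big)^{\theta(t)},\qquad\theta(t)=\exp\Big(-C\int_0^t\ell\Big).
\]
\end{lemma}

\begin{proof}
Let $\beta=\alpha+\delta$ and $q=3-\log\beta$. Then $2<q\le3+\log(1/\delta)$ and $\beta^{-1/q}\le e$. Since $0\le h\le1$, identity \eqref{alpha}, H\"older's inequality and Lemma~\ref{lem:U} give
\[
|\beta'|\le C\ell q\,\alpha^{1-1/q}+C\ell\sqrt{\delta\alpha}\le C\ell q\beta.
\]
This says that $|q'|\le C\ell q$. Hence $q(0)\ge\theta(t)q(t)$, and $\beta(0)=e^{3-q(0)}\le e^3\beta(t)^{\theta(t)}$.
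\end{proof}

\subsection{The Initial Data}

It remains to compare $F_N^0$ with the mollified product measure. Until the end of this section, $f$, $f_s$ and $g$ are taken at time $0$ unless a time is displayed.

\begin{lemma}\label{lem:init}
Under \eqref{I1}, for $0<s\le1$ and all measurable $h:\D^N\to[0,1]$,
\[
\int hF_N^0\le C\Big(\int hf_s^{\otimes N}\Big)^{1/2}+C(s^2+Ns^4).
\]
\end{lemma}

\begin{proof}
Let $u_n=f^{\otimes n}\kappa_{N,n}|_{t=0}$. Mollifying \eqref{cumulants} and differentiating in $s$, we get
\[
\frac{\partial_s(F_N^0)_s}{f_s^{\otimes N}}
=\sum_{n=0}^N\bigg[\sum_{|\sigma|=n}\frac{\partial_s(u_n)_s}{f_s^{\otimes n}}(z_\sigma)
+\sum_{|\sigma|=n+1}\sum_{j\in\sigma}\frac{(u_n)_s}{f_s^{\otimes n}}(z_{\sigma\setminus\{j\}})\,\frac{\partial_sf_s}{f_s}(z_j)\bigg].
\]
Each term has mean zero under $f_s$ in each of its variables. Terms with different $\sigma$ are thus orthogonal in $L^2(f_s^{\otimes N})$. By \eqref{CS} with $\omega=|w|$, applied to $\nabla u_n$, the first sum in the bracket has norm at most $C\sqrt n\,\Lambda_{N,n}$. By \eqref{CS} with $\omega=1$ and Lemma~\ref{lem:g}(i), the second has norm at most
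\[
Cs\,(n+1)\binom N{n+1}^{1/2}\binom Nn^{-1/2}\Lambda_{N,n}\le Cs\sqrt{N(n+1)}\,\Lambda_{N,n}.
\]
Put $H_s=(F_N^0)_s+f_s^{\otimes N}$; adding $f_s^{\otimes N}$ only doubles the term $n=0$ above. Since $H_s\ge f_s^{\otimes N}$, assumption \eqref{I1} gives $\|\partial_s\sqrt{H_s}\|_{L^2}\le C(1+\sqrt Ns)$, and so
\[
\|\sqrt{H_0}-\sqrt{H_s}\|_{L^2}^2\le C(s^2+Ns^4).
\]
Moreover $\int H_s^2/f_s^{\otimes N}\le C$, by \eqref{CS} and because \eqref{I1} implies \eqref{I2}. Now integrate $F_N^0\le2H_s+2(\sqrt{H_0}-\sqrt{H_s})^2$ against $h$, and apply Cauchy--Schwarz to the first term.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comp}}

\begin{proof}
Let $h$ and $\alpha$ be given by Proposition~\ref{prop:dual}, so that $\alpha(t)=\int_Ag(t)^{\otimes N}$.

\medskip\noindent\textbf{Case 1.}
Lemma~\ref{lem:init} with $s=\eps$, followed by Lemma~\ref{lem:ode}, gives
\[
\int_AF_N(t)\le C\alpha(0)^{1/2}+CN^{-1/2}\le C\big(\alpha(t)+N^{-1.08}\big)^{\theta(t)/2}+CN^{-1/2}.
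\]
Choose $\Delta t>0$ with $1.08\,\theta(\Delta t)\ge1$. Then \eqref{comp} holds with $\gamma=\theta(\Delta t)/2$.

\medskip\noindent\textbf{Case 2.}
Take $s=N^{-k}$. We use Cauchy--Schwarz with \eqref{I2}, and then Lemma~\ref{lem:init} for the product datum $f^{\otimes N}$, which satisfies \eqref{I1}:
\[
\int_AF_N(t)\le C\Big(\int h(0)f^{\otimes N}\Big)^{1/2}\le C\Big(\int h(0)f_s^{\otimes N}\Big)^{1/4}+CN^{-k}.
\]
Since $\eta$ is radially decreasing, $u=f_s/g\le(\eps/s)^{2d}\le N^{2dk}$. For $p=1+1/(4dk)$ we therefore have $u^{p-1}\le\sqrt N$, and
\[
u^p\le1+p(u-1)+9\sqrt N\,(\sqrt u-1)^2.
\]
Indeed, for $u\le4$ this follows from $u^p\le1+p(u-1)+(u-1)^2$, and for $u\ge4$ from $u\le4(\sqrt u-1)^2$. Lemma~\ref{lem:g}(i) now gives $\int u^pg\le1+C\sqrt N\eps^4=1+C/N$. By H\"older's inequality,
\[
\int h(0)f_s^{\otimes N}\le(1+C/N)^{N/p}\,\alpha(0)^{1-1/p}\le C\alpha(0)^{1-1/p}.
\]
Lemma~\ref{lem:ode} yields \eqref{comp} on $[0,T]$ with $\gamma=\theta(T)(1-1/p)/4$, since $\delta^\gamma\le CN^{-k}$.
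\end{proof}

\section{Proof of Theorem~\ref{thm2}}

We treat the cumulants first, because they enter the proof of Theorem~\ref{thm1}.

\begin{proof}
Fix $t$ and $k$. Let $\Pi_i^f$ and $\Pi_i^g$ denote integration in $z_i$ against $f(t)$ and $g(t)$. As in \cite{KJ}, we use the test function
\[
\psi=\prod_{i=1}^k(\Id-\Pi_i^f)\operatorname{sgn}\kappa_{N,k}(t).
\]
Let $Y$ be the average of $\psi(z_{i_1},\dots,z_{i_k})$ over all $k$-tuples of distinct indices. Then $|Y|\le2^k$, and by symmetry and \eqref{cumulants},
\[
\|\kappa_{N,k}(t)\|_{L^1_f}=\int\psi\,F_{N,k}(t)=\int Y\,F_N(t).
\]
Write $\Id-\Pi_i^f=(\Id-\Pi_i^g)+(\Pi_i^g-\Pi_i^f)$ and expand the product. The operator $\Pi_i^g-\Pi_i^f$ removes the variable $z_i$, and its norm on $L^\infty$ is at most $\|g-f\|_{L^1}\le CN^{-1/2}$. So $\psi$ is a sum of $2^k$ terms, each of which depends on some number $n\le k$ of the variables, is centered for $g$, and is bounded by $CN^{-(k-n)/2}$. By \eqref{GLZ}, averaging such a term gains a factor $C_qN^{-n/2}$ in $L^q_g$. Hence
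\[
\|Y\|_{L^q_g}\le C_qN^{-k/2}\qquad\text{for every }q>2.
\]
In Case 2, apply Theorem~\ref{thm:comp} to the sets $\{|Y|>\lambda\}$, and use Markov's inequality with $q=3/\gamma$:
\[
\int|Y|\,F_N(t)\le C\int_0^{2^k}\Big(\min\big\{1,(N^{-k/2}/\lambda)^3\big\}+N^{-k/2}\Big)\,d\lambda\le CN^{-k/2}.
\]
In Case 1 the second term of the integrand is $N^{-1/2}$ instead, and we obtain the bound $CN^{-1/2}$ for $t\le\Delta t$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

\begin{proof}
Product data satisfy \eqref{I1} and \eqref{I2}. Integrating \eqref{cumulants} in the last $N-m$ variables gives
\[
\|F_{N,m}-f^{\otimes m}\|_{L^1}\le\sum_{k=1}^m\binom mk\|\kappa_{N,k}\|_{L^1_f}.
\]
The first assertion thus follows from the first part of Theorem~\ref{thm2}. For $K\in W^{1,\infty}$, the second part bounds the terms $k\ge2$ by $C/N$. It remains to prove
\[
D(t):=\|F_{N,1}(t)-f(t)\|_{L^1}\le C/N.
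\]

Here $F_N$ is the law of the solution of \eqref{newton} with independent initial values $z_1,\dots,z_N$ of law $f^0$. Let $\tilde Z_2,\dots,\tilde Z_N$ solve the $(N-1)$-particle system started from $z_2,\dots,z_N$, and set
\[
\tilde E(t,x)=\frac1{N-1}\sum_{j\ge2}K(x-\tilde X_j(t)).
\]
Let $\tilde\Phi_{\tau,t}=(\tilde X_{\tau,t},\tilde V_{\tau,t})$ be the flow of $(v,\tilde E)$, and put $\tilde f(t)=f^0\circ\tilde\Phi_{t,0}$. This random flow preserves Lebesgue measure and has a deterministic Lipschitz bound. In particular $\|\nabla\tilde f\|_{L^1}\le C$.

\medskip\noindent\textbf{Step 1: Removing the first particle.}
We claim that
\begin{equation}\label{cavity}
\|F_{N,1}(t)-\E\tilde f(t)\|_{L^1}\le C/N.
\end{equation}
The constant will depend only on $d$, $T$, $\|K\|_{W^{1,\infty}}$ and $\|\nabla f^0\|_{L^1}$. By approximation and lower semicontinuity of the total variation, we may assume in this step that $K$ and $f^0$ are smooth.

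For $j\ge2$, the forces on $Z_j$ and $\tilde Z_j$ differ by at most $C/N+C\max_{l\ge2}|Z_l-\tilde Z_l|$. Gr\"onwall's lemma gives
\begin{equation}\label{close}
\max_{j\ge2}|Z_j-\tilde Z_j|\le C/N,\qquad\text{and hence}\qquad|\dot V_1-\tilde E(t,X_1)|\le C/N.
\end{equation}
Fix $z_2,\dots,z_N$ and consider the map $\Psi_t:z_1\mapsto Z_1(t)$. The matrices $J_j=D_{z_1}Z_j$ satisfy
\[
\dot J_j=B_jJ_j+O\Big(\frac1N\sum_l|J_l|\Big),\qquad
B_j=\begin{pmatrix}0&\Id\\ \frac1{N-1}\sum_{l\ne j}DK(X_j-X_l)&0\end{pmatrix},
\]
with $J_1(0)=\Id$ and $J_j(0)=0$ for $j\ge2$. Summing over $j$ gives $\sum_l|J_l|\le C$. So $D\Psi_t=J_1$ lies within $C/N$ of the fundamental matrix of $B_1$. That matrix is bounded, and it has determinant $1$ because $\operatorname{tr}B_1=0$. Therefore $\det D\Psi_t=1+O(1/N)$, and $(D\Psi_t)^{-1}$ is bounded. By Hadamard's global inverse theorem, applied to the lift if $\Omega=\mathbb T^d$, the map $\Psi_t$ is a diffeomorphism of $\D$.

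The conditional density $P(t)$ of $Z_1(t)$ thus satisfies $P(t)\circ\Psi_t=(1+O(1/N))f^0$. On the other hand, \eqref{close} gives
\[
\big|\partial_t\big(\tilde f(t)\circ\Psi_t\big)\big|\le\frac CN\,|\nabla_v\tilde f(t)|\circ\Psi_t,
\qquad\text{so}\qquad
\|\tilde f(t)\circ\Psi_t-f^0\|_{L^1}\le\frac CN.
\]
Changing variables, we get $\|P(t)-\tilde f(t)\|_{L^1}\le C/N$. Averaging over $z_2,\dots,z_N$ proves \eqref{cavity}.

\medskip\noindent\textbf{Step 2: The fluctuation of the field.}
Let $e=\tilde E-E$. By \eqref{close}, $\E\tilde E=K*F_{N,1}+O(1/N)$, so
\begin{equation}\label{bias}
|\E e(t,x)|\le C/N+CD(t).
\end{equation}
If $\varphi$ is bounded and $\int\varphi f=0$, Theorem~\ref{thm2} for $N-1$ particles gives
\[
\E\Big|\frac1{N-1}\sum_{j\ge2}\varphi(\tilde Z_j)\Big|^2
\le\|\varphi\|_{L^\infty}^2\Big(\frac1{N-1}+\|\kappa_{N-1,2}\|_{L^1_f}\Big)\le\frac CN\|\varphi\|_{L^\infty}^2.
\]
We apply this to the components of $K(x-\cdot)-E(t,x)$ and of its gradient in $x$. For every $t$,
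\begin{equation}\label{var}
\sup_x\E|e(t,x)|^2+\operatorname*{ess\,sup}_x\E|\nabla e(t,x)|^2\le C/N.
\end{equation}
The first bound also holds along the random flow. Indeed, $e$ is Lipschitz with a deterministic constant, and Gr\"onwall's lemma gives
\[
|\tilde\Phi_{\tau,t}(z)-\Phi_{\tau,t}(z)|\le C\int_\tau^t|e(t',X_{\tau,t'}(z))|\,dt'.
\]
Since the points $X_{\tau,t'}(z)$ are deterministic, \eqref{var} implies
\begin{equation}\label{var2}
\E|e(t,\tilde X_{\tau,t}(z))|^2\le C/N\qquad\text{for }\tau\le t,\ z\in\D.
\end{equation}

\medskip\noindent\textbf{Step 3: Conclusion.}
The difference $u=\tilde f-f$ vanishes at time $0$, and its equation can be written in two ways:
\begin{align*}
(\partial_t+v\cdot\nabla_x+\tilde E\cdot\nabla_v)u&=-e\cdot\nabla_vf,\\
(\partial_t+v\cdot\nabla_x+E\cdot\nabla_v)u&=-e\cdot\nabla_vf-e\cdot\nabla_vu.
\end{align*}
The first form gives $u(t)=-\int_0^t(e\cdot\nabla_vf)(\tau)\circ\tilde\Phi_{t,\tau}\,d\tau$. Differentiating and changing variables, we obtain
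\[
\|(e\cdot\nabla_vu)(t)\|_{L^1}\le C\int_0^t\!\!\int_\D|e(t,\tilde X_{\tau,t}(z))|\,\big(|e|+|\nabla e|\big)(\tau,x)\,\big(|\nabla f|+|\nabla^2f|\big)(\tau,z)\,dz\,d\tau.
\]
By \eqref{var}, \eqref{var2} and Lemma~\ref{lem:reg}(i), this has expectation at most $C/N$. In the second form the transport operator is deterministic and its flow preserves the $L^1$ norm. Taking expectations there and using \eqref{bias}, we find
\[
\|\E u(t)\|_{L^1}\le\frac CN+C\int_0^tD(\tau)\,d\tau.
\]
By \eqref{cavity}, $D(t)$ obeys the same bound, and Gr\"onwall's lemma gives $D\le C/N$ on $[0,T]$.
\end{proof}

\appendix
\section{Weak-Duality Solutions}\label{app}

We use the notion of solution introduced in \cite{BDJ} and adopted in \cite{KJ}.

\begin{definition}
A family of probability densities $F_N(t)$ is a \emph{weak duality solution} of \eqref{liouville} if the following holds. Given $t>0$ and a bounded function $\phi$ on $\D^N$ vanishing at infinity, the equation $(\partial_\tau+L_N)h=0$ has a weak solution on $[0,t]$ such that
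\[
h(t)=\phi,\qquad\|h\|_{L^\infty}\le\|\phi\|_{L^\infty},\qquad\int\phi\,F_N(t)=\int h(0)F_N^0.
\]
\end{definition}

The bound on $h$ is the maximum principle. It is not written out in the appendix of \cite{KJ}, but it belongs to the framework taken there from \cite{BDJ}, in which it supplies the a priori bounds on the dual cumulants.

Proposition~\ref{prop:dual} needs the final value $\mathbf 1_A$. Apply the definition to $\phi=(2\cdot\mathbf 1_A-1)\mathbf 1_{\{|z|\le M\}}$, and take weak-$*$ limits of the solutions and of their initial values along a sequence $M\to\infty$. This gives a weak solution $\tilde h$ with $|\tilde h|\le1$ and final value $2\cdot\mathbf 1_A-1$, for which the duality identity still holds. Then $h=(1+\tilde h)/2$ is a weak solution with
\[
0\le h\le1,\qquad h(t)=\mathbf 1_A,\qquad\int_AF_N(t)=\int h(0)F_N^0.
\]

When $K\in W^{1,\infty}$, bounded weak solutions of the backward equation are constant along the flow of \eqref{newton}. The image of $F_N^0$ under this flow is then the unique weak duality solution.

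\end{document}
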